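# On embedding singular moduli of sheaves into symmetric powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed noncommutative resolutions of moduli spaces of semistable sheaves on a curve or a del Pezzo surface $X$ into symmetric powers of $\mathrm D^b(X)$. For surfaces these are the derived categories of Hilbert schemes of points. This extends a theorem of Krug from fine moduli spaces to arbitrary rank and Chern classes. For quasi-BPS categories, the natural functor to the $w$th symmetric power is fully faithful exactly when $w$ is at least the dimension of the moduli space.

The proof replaces the diagonal of the moduli stack by the derived stack of all homomorphisms. It also shows that the resolutions attached to the multiples of one class form a semiorthogonal sequence.

**Contents**

1. Introduction
2. Moduli stacks and weight conditions
3. The stack of homomorphisms
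4. Embeddings into symmetric powers
5. On curves and del Pezzo surfaces

## 1 Introduction

In [Kr] Krug embeds the derived category of a smooth projective fine moduli space of stable sheaves on $X$ into a symmetric power
$$\operatorname{Sym}^w\mathrm D^b(X):=\mathrm D^b([X^w/\mathfrak S_w]).$$
His criterion applies to bundles of coprime rank and degree on a curve, and to stable sheaves on a del Pezzo surface. It is a categorical counterpart of the description of the diagonal as a degeneracy locus, due to Ellingsrud–Strømme [ES] and Beauville [Be].

This leaves open the moduli spaces with strictly semistable sheaves, for instance those of bundles of degree zero. There are two obstacles (see Remark 2.2):

- the moduli space is usually singular and has no universal sheaf, while on the moduli stack the natural functor kills non-zero objects;
- there are non-zero morphisms between non-isomorphic polystable sheaves, so the degeneracy locus is larger than the diagonal, and the images of skyscraper sheaves are not orthogonal.

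We show that the embedding nevertheless exists once the moduli space is replaced by its noncommutative resolution.

**Setup.** We work over $\mathbb C$, and all functors are derived. The only hypothesis is the following.

**Assumption A.** Let $X$ be a polarised smooth projective variety. Let $\mathcal A$ be the abelian category of Gieseker semistable sheaves with a fixed reduced Hilbert polynomial, together with $0$. We require that $\operatorname{Ext}^i(E,F)=0$ for all $E,F\in\mathcal A$ and $i\ge2$.

For a numerical class $v$, let $\mathcal M_v$ be the stack of objects of $\mathcal A$ of class $v$. It has a universal sheaf $\mathcal E$ and a moduli space $\mathrm M_v$. Let $\mathrm D^b(\mathcal M_v)_j$ be the category of complexes on which the scalar automorphisms act with weight $j$. For $w\ge1$ consider
$$\Phi_v\colon \mathrm D^b(\mathcal M_v)_{-w}\to\operatorname{Sym}^w\mathrm D^b(X),\qquad \mathcal F\mapsto q_*(\mathcal E^{\boxtimes w}\otimes p^*\mathcal F),\tag{1}$$
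where $q$ and $p$ are the projections from $[X^w/\mathfrak S_w]\times\mathcal M_v$.

If $E=K\oplus I$ has class $v$, then $\mathbb G_m$ acts on the derived fibre $\mathcal F|_E$ by scaling $K$. We call the weights of this action on cohomology the *$K$-weights* of $\mathcal F$ at $E$. Let $\mathcal W_w(v)\subset\mathrm D^b(\mathcal M_v)_{-w}$ be the thick subcategory of those $\mathcal F$ such that, for every decomposition with $K\neq0$,
$$\text{all $K$-weights of $\mathcal F$ at $K\oplus I$ are }<\chi(K,K).\tag{2}$$

Our main result needs no hypothesis on $v$ or on the polarisation.

**Theorem B.** *Under Assumption A, the functor $\Phi_v$ is fully faithful on $\mathcal W_w(v)$.*

We prove it in Section 4.1 by computing the composition of $\Phi_v$ with its left adjoint.

For $I=0$ condition (2) reads $w\ge1-\chi(v,v)$. If every semistable sheaf is stable this is the only condition, and for a fine moduli space we are then in the situation of [Kr].

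In general $\mathcal W_w(v)$ is large enough to contain a resolution of $\mathrm M_v$. Call $v$ *generic* if, for every $E\in\mathcal A$ of class $v$, all subobjects of $E$ in $\mathcal A$ have class in $\mathbb Qv$. This is automatic on curves and on $\mathbb P^2$. For generic $v$ there is the *quasi-BPS category* $\mathcal B_w(v)\subset\mathrm D^b(\mathcal M_v)_{-w}$, recalled in Section 2.2. When stable sheaves exist it is a twisted noncommutative resolution of $\mathrm M_v$ in the sense of Špenko–Van den Bergh.

**Theorem C.** *Under Assumption A, let $v$ be generic with $\chi(v,v)\le0$, and put $n=1-\chi(v,v)$.*

1. *If $w\ge n$, then $\Phi_v$ identifies $\mathcal B_w(v)$ with an admissible subcategory of $\operatorname{Sym}^w\mathrm D^b(X)$.*
2. *Suppose that there is a stable sheaf of class $v$, so that the stable locus has dimension $n$. If $1\le w<n$, then $\Phi_v$ is not fully faithful on $\mathcal B_w(v)$.*

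So the singularities do not raise the bound on $w$. The proof is in Section 4.2. Non-generic classes are covered by Corollary 4.3, without an explicit bound.

The embeddings for the multiples of a class are compatible with each other.

**Theorem D.** *Under Assumption A, suppose that $\chi(v,v)\le0$ and that $v,2v,\dots,Dv$ are generic. For $w>-D^2\chi(v,v)$ there is a semiorthogonal decomposition*
$$\operatorname{Sym}^w\mathrm D^b(X)=\langle\mathcal B_w(v),\mathcal B_w(2v),\dots,\mathcal B_w(Dv),\mathcal R\rangle,$$
*where $\mathcal R$ denotes the orthogonal complement.*

This is proved in Section 4.3. We do not describe $\mathcal R$.

**On the stack of homomorphisms.** All three proofs use the two-term complex $\mathbf R\mathcal Hom(\mathcal E,\mathcal E')$ on a product of two moduli stacks. In the stable case its degeneracy locus is the diagonal [ES, Be]. For quivers, the complex is constructed on products of arbitrary moduli stacks in [BF, §3.1].

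We work with its derived total space, which parametrises all homomorphisms $E\to E'$ and contains the diagonal as an *open* substack. The key step is Proposition 3.5, which says that complexes satisfying (2) receive no contribution from the non-invertible homomorphisms.

Several ingredients have precedents. Kernels obtained by enlarging a group to a monoid appear in [BDF, BCFMV]. Killing local cohomology by a weight estimate is the mechanism of the quantisation theorems in [Te, HL]. The orthogonality of external powers has an $\ell$-adic forerunner in Lysenko's geometric Rankin–Selberg method [Ly].

**On curves and del Pezzo surfaces.** In Section 5 we deduce that on a curve these resolutions are components of a category glued from products of symmetric products of the curve. On a del Pezzo surface they are components of the derived category of a Hilbert scheme of points. In both cases this gives integral information on their K-theory.

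## 2 Moduli stacks and weight conditions

We collect some facts on semistable sheaves, for which we refer to [HuL], and to [Al] for good moduli spaces. Assumption A is in force from Section 2.1 onwards. It holds in the following cases.

**Lemma 2.1.** *Assumption A holds on a curve. It also holds on a del Pezzo surface, for every polarisation and for sheaves of positive dimension.*

*Proof.* On a curve there is nothing to prove. On a surface we have $\operatorname{Ext}^2(E,F)\cong\operatorname{Hom}(F,E\otimes\omega_X)^\vee$. Let $G$ be the image of a non-zero morphism $F\to E\otimes\omega_X$. Then $G$ is a quotient of $F$, and $G\otimes\omega_X^\vee$ is a subsheaf of $E$. By semistability, the reduced Hilbert polynomial of $G\otimes\omega_X^\vee$ is at most that of $G$.

On the other hand $\omega_X^\vee$ is ample. Twisting by it strictly increases the slope if $\dim G=2$, and the Euler characteristic if $\dim G=1$. This is a contradiction. ∎

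### 2.1 Moduli stacks

The category $\mathcal A$ is closed under kernels, cokernels and extensions in $\operatorname{coh}X$. Its simple objects are the stable sheaves, and its semisimple objects are the polystable ones. We write $\|E\|$ for the leading coefficient of the Hilbert polynomial of $E$. It is additive, depends only on the class $[E]$, and is positive on non-zero objects.

The stack $\mathcal M_v$ is the quotient of an open subset of a Quot scheme by a general linear group. As $\operatorname{Ext}^2$ vanishes, it is smooth of pure dimension $-\chi(v,v)$. Its closed points are the polystable sheaves.

The morphism $\pi\colon\mathcal M_v\to\mathrm M_v$ is a good moduli space, and $\mathrm M_v$ is projective. Thus $\pi_*$ is exact and preserves coherence, also after base change. In particular (1) takes values in the bounded derived category.

All stacks below are of finite type with affine stabilisers. In characteristic zero, pushforward between such stacks commutes with direct sums, and satisfies derived base change and the projection formula.

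A cocharacter $\mathbb G_m\to\operatorname{Aut}(E)$ is the same as a grading $E=\bigoplus_{i\in\mathbb Z}E_i$. We normalise weights so that it acts with weight $i$ on the summand $E_i$ of $\mathcal E|_E$. For $v\ne0$ the scalar automorphisms split every complex on $\mathcal M_v$ into a direct sum according to weight, and only the summand of weight zero has cohomology.

**Remark 2.2.** Let $E$ be polystable, and let $V$ be a representation of $\operatorname{Aut}(E)$ of weight $-w$. Denote by $\mathcal O_{E,V}$ its pushforward from the residual gerbe at $E$. Then
$$\Phi_v(\mathcal O_{E,V})\cong(V\otimes E^{\boxtimes w})^{\operatorname{Aut}(E)}.\tag{3}$$

Take $E=K\oplus I$ with $K$ and $I$ stable and non-isomorphic, so that $\operatorname{Aut}(E)=\mathbb G_m^2$. For the character $V=(1,-w-1)$ the object (3) is zero. For $V=(-w,0)$ it is $K^{\boxtimes w}$, which does not depend on $I$. So some condition such as (2) is necessary, and one cannot argue with skyscraper sheaves as in the Bondal–Orlov criterion.

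### 2.2 Quasi-BPS categories

Let $v$ be generic. For a grading $E=\bigoplus_iE_i$ of a sheaf of class $v$, write $[E_i]=t_iv$ and
$$\eta=-\sum_{i<j}(j-i)\,\chi(E_i,E_j).$$
This is the weight of the determinant of the positive part of the tangent complex $\mathbf R\!\operatorname{Hom}(E,E)[1]$. It is unchanged when the grading is reversed.

**Definition 2.3.** For $w\in\mathbb Z$, the *quasi-BPS category* $\mathcal B_w(v)$ consists of those $\mathcal F\in\mathrm D^b(\mathcal M_v)_{-w}$ such that, for every graded sheaf $E$ as above, the weights of $\mathcal F|_E$ lie in
$$-w\sum_i i\,t_i+\Bigl[-\frac\eta2,\frac\eta2\Bigr].\tag{4}$$

Such categories originate in the noncommutative resolutions of [SV1], and the name is from [PT]. Over the stable locus condition (4) is empty, and we get all complexes twisted by the corresponding power of the Brauer class.

We will quote one result on these categories. It follows from the semiorthogonal decompositions for smooth symmetric stacks with a good moduli space in [Pa, BPT], which build on [SV2].

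**Theorem 2.4** (Špenko–Van den Bergh, Pădurariu, Bu–Pădurariu–Toda). *The inclusion $\mathcal B_w(v)\subset\mathrm D^b(\mathcal M_v)_{-w}$ has a left and a right adjoint.*

One adjoint for all $w$ gives the other, because dualising exchanges $\mathcal B_w(v)$ and $\mathcal B_{-w}(v)$. We need Theorem 2.4 only for admissibility. The proofs of full faithfulness and semiorthogonality do not use it.

## 3 The stack of homomorphisms

Section 3.1 computes a local cohomology complex on the total space of a two-term complex. Section 3.2 gives a vanishing result on stacks of surjections. Section 3.3 combines the two by induction.

### 3.1 Total spaces of two-term complexes

Let $\mathcal Y$ be a smooth stack on which every coherent sheaf is a quotient of a vector bundle. Let $P$ be a perfect complex of Tor-amplitude $[0,1]$ on $\mathcal Y$. We can write $P=[P^0\to P^1]$ with $P^i$ locally free of rank $r_i$. Its *total space* is the derived stack
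$$\mathbb V(P)=\operatorname{Spec}_{\mathcal Y}\operatorname{Sym}^\bullet(P^\vee).$$

Concretely, the differential defines a section of $P^1$ on the total space of $P^0$. Then $\mathbb V(P)$ is the derived zero locus of this section, and its structure sheaf is the Koszul complex. On an open subset where the classical zero locus has pure dimension $\dim\mathcal Y+\operatorname{rk}P$, the section is regular, so $\mathbb V(P)$ is classical there.

A *localising* subcategory is a triangulated subcategory closed under direct sums.

**Lemma 3.1.** *Let $C\otimes\mathcal O_{\mathcal Y}\to P'\to P$ be an exact triangle of perfect complexes of Tor-amplitude $[0,1]$, where $C$ is a complex of vector spaces. Let $Z\subset\mathbb V(P')$ be the preimage of the zero section of $\mathbb V(P)$. Let $N$ be the pushforward to $\mathcal Y$ of the local cohomology complex $\mathbf R\underline\Gamma_Z(\mathcal O_{\mathbb V(P')})$. Then $N$ lies in the localising subcategory generated by*
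$$\det P\otimes\operatorname{Sym}^aP,\qquad a\ge0.$$

*Proof.* Suppose first that $C=0$. The local cohomology of the total space of $P^0$ along its zero section is
$$\det P^0\otimes\operatorname{Sym}^\bullet P^0[-r_0],$$
on which linear functions act by contraction. We tensor it with the Koszul complex, and use $\bigwedge^j(P^1)^\vee\cong\det(P^1)^\vee\otimes\bigwedge^{r_1-j}P^1$. The terms become
$$\det P\otimes\operatorname{Sym}^\bullet P^0\otimes\textstyle\bigwedge^iP^1[-i-\operatorname{rk}P],$$
and the differential becomes, up to signs, that of $\operatorname{Sym}^\bullet P$. Hence
$$N\cong\bigoplus_{a\ge0}\det P\otimes\operatorname{Sym}^aP[-\operatorname{rk}P].$$
This is the computation behind the Eagon–Northcott complexes; see also [Ji].

In general $f\colon\mathbb V(P')\to\mathbb V(P)$ is affine, so $N$ is the local cohomology of $f_*\mathcal O$ along the zero section. Consider the dual triangle $P^\vee\to P'^\vee\to C^\vee\otimes\mathcal O$. It gives $\operatorname{Sym}^\bullet(P'^\vee)$ an exhaustive increasing filtration by $\operatorname{Sym}^\bullet(P^\vee)$-modules, with quotients
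$$\operatorname{Sym}^\bullet(P^\vee)\otimes\operatorname{Sym}^b(C^\vee),\qquad b\ge0.$$
Thus $f_*\mathcal O$ lies in the localising subcategory generated by $\mathcal O_{\mathbb V(P)}$. Local cohomology commutes with direct sums, so the first case finishes the proof. ∎

### 3.2 Stacks of surjections

Fix the class $v$. For $I\in\mathcal A$, let $\mathcal Y_I$ be the stack of pairs consisting of $E\in\mathcal M_v$ and a surjection $E\to I$. Thus $\mathcal Y_0=\mathcal M_v$. The stack $\mathcal Y_I$ is quasi-affine over $\mathcal M_v$, so it has enough vector bundles. On $X\times\mathcal Y_I$ there is a universal sequence
$$0\to\mathcal K\to\mathcal E\to I\boxtimes\mathcal O\to0.\tag{5}$$

For two families in $\mathcal A$ over the same base, $\mathbf R\mathcal Hom$ will denote the relative Hom complex on that base. By Assumption A it is perfect of Tor-amplitude $[0,1]$.

**Lemma 3.2.** *Let $I\in\mathcal A$ and $u=v-[I]$.*

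1. *The stack $\mathcal Y_I$ is empty or smooth of pure dimension $-\chi(v,v)+\chi(v,I)$.*
2. *Suppose that $u\ne0$. Let $\mathcal G$ be a perfect complex on $\mathcal Y_I$ whose $K$-weights at the point $K\oplus I\to I$ are negative, for all $K\in\mathcal M_u$. Then $\mathbf R\Gamma(\mathcal Y_I,\mathcal G)=0$.*

*Proof.* Taking the kernel defines a morphism $\rho\colon\mathcal Y_I\to\mathcal M_u$. As $\mathcal A$ is closed under extensions, the fibre over $K$ is the stack of all extensions of $I$ by $K$. Write $\mathbf R\mathcal Hom(I,\mathcal K)=[Q^0\to Q^1]$ on $\mathcal M_u$. Then $\rho$ is the vector bundle stack $[Q^1/Q^0]$, as in [GHS, §3]. So $\mathcal Y_I$ is smooth of dimension
$$-\chi(u,u)-\chi(I,u)=-\chi(v,u),$$
which proves the first part.

For the second part it suffices to show that the weight zero summand of $\rho_*\mathcal G$ vanishes. Let $U\to\mathcal M_u$ be a smooth affine chart on which $Q^0$ and $Q^1$ are trivial. Together with the scalar automorphisms it defines a smooth morphism $U\times\mathrm B\mathbb G_m\to\mathcal M_u$. The base change of $\mathcal Y_I$ along it is
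$$[\operatorname{Spec}R/(Q^0\rtimes\mathbb G_m)],\qquad R=\operatorname{Sym}^\bullet_{\mathcal O(U)}(Q^1)^\vee,$$
where $Q^0$ and $Q^1$ have weight $1$. By flat base change we must show that $\mathcal G$ has no cohomology on this stack.

The ring $R$ is graded in non-positive weights, with $R_0=\mathcal O(U)$. The complex $\mathcal G$ gives a complex $G$ of graded $R$-modules with finitely generated total cohomology. By hypothesis and Nakayama's lemma, $G\otimes_RR_0$ has cohomology only in negative weights.

Suppose that $G\neq0$, and let $a$ be the largest weight in its cohomology. The Koszul resolution of $R_0$ shows that $(G\otimes_RR_0)_a\cong G_a\ne0$. Hence $a<0$.

Finally, the derived $Q^0$-invariants of a module are computed by its Chevalley–Eilenberg complex. Its terms are obtained by tensoring with $\bigwedge^j(Q^0)^\vee$, which has weight $-j\le0$. So the derived $Q^0$-invariants of $G$ have only negative weights, and their $\mathbb G_m$-invariants vanish. ∎

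For $B\in\mathcal A$ define the derived stack
$$\mathcal H_{I,B}=\mathbb V(\mathbf R\mathcal Hom(\mathcal E,B))\to\mathcal Y_I.$$
Its classical truncation parametrises a surjection $E\to I$ together with an arbitrary morphism $E\to B$.

**Lemma 3.3.** *The open substack of $\mathcal H_{I,B}$ where $E\to I\oplus B$ is surjective is classical, and is isomorphic to $\mathcal Y_{I\oplus B}$.*

*Proof.* Its classical truncation is $\mathcal Y_{I\oplus B}$ by definition. By Lemma 3.2(1) this is empty or has the expected dimension $\dim\mathcal Y_I+\chi(v,B)$. ∎

### 3.3 Restriction to the surjective locus

We omit pullbacks from the notation when the morphism is clear.

**Definition 3.4.** Let $I\in\mathcal A$, and let $B\in\mathcal A$ be semisimple. A perfect complex $\mathcal G$ on $\mathcal Y_I$ is *$B$-negative* if the following holds. For every decomposition $B=B'\oplus B''$ and every non-zero $K\in\mathcal A$ with $[K]+[B']+[I]=v$, the $K$-weights of $\mathcal G$ at the point
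$$K\oplus B'\oplus I\to I$$
are $<\chi(K,B'')$.

**Proposition 3.5.** *Let $\mathcal G$ be a $B$-negative complex on $\mathcal Y_I$.*

1. *If $\|I\|+\|B\|\le\|v\|$, then the restriction map $\mathbf R\Gamma(\mathcal H_{I,B},\mathcal G)\to\mathbf R\Gamma(\mathcal Y_{I\oplus B},\mathcal G)$ is an isomorphism.*
2. *If $\|I\|+\|B\|<\|v\|$, then $\mathbf R\Gamma(\mathcal H_{I,B},\mathcal G)=0$.*

*Proof.* We prove both statements, for all $I$ and $\mathcal G$, by induction on the length of $B$. For $B=0$ the first is trivial and the second is Lemma 3.2(2).

Let $B=S\oplus B_1$ with $S$ stable, and assume that $\|I\|+\|B\|\le\|v\|$. Put $P=\mathbf R\mathcal Hom(\mathcal K,S)$. The sequence (5) gives a triangle
$$\mathbf R\!\operatorname{Hom}(I,S)\otimes\mathcal O\to\mathbf R\mathcal Hom(\mathcal E,S)\to P$$
on $\mathcal Y_I$, to which Lemma 3.1 applies. The closed subset $Z\subset\mathcal H_{I,S}$ in that lemma is the locus where $E\to S$ vanishes on the kernel of $E\to I$.

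This kernel lies in $\mathcal A$, and $S$ is simple in $\mathcal A$. Therefore the complement of $Z$ is the locus where $E\to I\oplus S$ is surjective. By Lemma 3.3 it is $\mathcal Y_{I\oplus S}$. Its preimage in
$$\mathcal H_{I,B}=\mathcal H_{I,S}\times_{\mathcal Y_I}\mathcal H_{I,B_1}$$
is $\mathcal H_{I\oplus S,B_1}$. With $N$ as in Lemma 3.1, the local cohomology triangle reads
$$\mathbf R\Gamma(\mathcal H_{I,B_1},\mathcal G\otimes N)\to\mathbf R\Gamma(\mathcal H_{I,B},\mathcal G)\to\mathbf R\Gamma(\mathcal H_{I\oplus S,B_1},\mathcal G).\tag{6}$$

*The first term.* We claim that $\mathcal G_a=\mathcal G\otimes\det P\otimes\operatorname{Sym}^aP$ is $B_1$-negative for all $a\ge0$. Let $B_1=B'\oplus B''$, and consider a point $K\oplus B'\oplus I\to I$ with $K\ne0$. Apply the hypothesis on $\mathcal G$ to the decomposition $B=B'\oplus(B''\oplus S)$. It says that the $K$-weights of $\mathcal G$ at this point are
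$$<\chi(K,B'')+\chi(K,S).$$

The fibre of $P$ is $\mathbf R\!\operatorname{Hom}(K,S)\oplus\mathbf R\!\operatorname{Hom}(B',S)$, and the two summands have $K$-weights $-1$ and $0$. So $\det P$ has $K$-weight $-\chi(K,S)$, and $\operatorname{Sym}^aP$ has $K$-weights $\le0$. The $K$-weights of $\mathcal G_a$ are therefore $<\chi(K,B'')$, which proves the claim.

We have $\|I\|+\|B_1\|<\|v\|$, so the induction hypothesis gives $\mathbf R\Gamma(\mathcal H_{I,B_1},\mathcal G_a)=0$ for all $a$. The functor $\mathbf R\Gamma(\mathcal H_{I,B_1},\mathcal G\otimes-)$ is exact and commutes with direct sums. By Lemma 3.1 it vanishes on $N$. Hence the second arrow in (6) is an isomorphism.

*The third term.* The pullback of $\mathcal G$ to $\mathcal Y_{I\oplus S}$ is $B_1$-negative. Indeed, its condition for $B_1=B'\oplus B''$ is the condition on $\mathcal G$ for $B=(B'\oplus S)\oplus B''$. Both statements for $(I,B)$ now follow from the same statements for $(I\oplus S,B_1)$. ∎

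## 4 Embeddings into symmetric powers

We now deduce the theorems of the introduction from the case $I=0$ of Proposition 3.5.

### 4.1 The composition with the adjoint

Put $\mathcal X=[X^w/\mathfrak S_w]$, which is a smooth proper Deligne–Mumford stack. For $A\in\mathrm D^b(\mathcal X)$ define
$$\Theta_v(A)=\bigl(p_*(\mathcal E^{\boxtimes w}\otimes q^*A^\vee)\bigr)^\vee\in\mathrm D^b(\mathcal M_v)_{-w}.$$
The projection formula gives
$$\mathbf R\!\operatorname{Hom}(A,\Phi_v\mathcal F)\cong\mathbf R\Gamma\bigl(\mathcal M_v,\mathcal F\otimes p_*(\mathcal E^{\boxtimes w}\otimes q^*A^\vee)\bigr)\cong\mathbf R\!\operatorname{Hom}(\Theta_vA,\mathcal F).$$
So $\Theta_v$ is left adjoint to $\Phi_v$.

Let $v'$ be a second class, with universal sheaf $\mathcal E'$. On $\mathcal M_v\times\mathcal M_{v'}$ put $P=\mathbf R\mathcal Hom(\mathcal E,\mathcal E')$. Let $\mathcal H=\mathbb V(P)$, with projections $h$ to $\mathcal M_v$ and $h'$ to $\mathcal M_{v'}$.

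**Lemma 4.1.** *There is an isomorphism $\Theta_{v'}\Phi_v\cong h'_*h^*$ of functors on $\mathrm D^b(\mathcal M_v)_{-w}$. In particular, for $B\in\mathcal M_{v'}$ we have*
$$(\Theta_{v'}\Phi_v\mathcal F)|_B\cong\mathbf R\Gamma(\mathcal H_{0,B},\mathcal F).\tag{7}$$

*Proof.* By Serre duality on $\mathcal X$, the functor $\Theta_{v'}$ has kernel $(\mathcal E'^{\boxtimes w})^\vee\otimes\omega_{\mathcal X}[\dim\mathcal X]$. We convolve it with $\mathcal E^{\boxtimes w}$ and apply Serre duality again. The kernel of $\Theta_{v'}\Phi_v$ is then the dual of the pushforward of $(\mathcal E^{\boxtimes w})^\vee\otimes\mathcal E'^{\boxtimes w}$ to $\mathcal M_v\times\mathcal M_{v'}$. By the Künneth formula this pushforward is $(P^{\otimes w})^{\mathfrak S_w}=\operatorname{Sym}^wP$. So the kernel is $\operatorname{Sym}^w(P^\vee)$.

The functor $h'_*h^*$ has kernel $\bigoplus_{j\ge0}\operatorname{Sym}^j(P^\vee)$. The $j$th summand has weight $j$ on the factor $\mathcal M_v$. On complexes of weight $-w$ only the summand $j=w$ contributes. Formula (7) follows by base change. ∎

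Now take $v'=v$. The open substack of $\mathcal H$ where $E\to E'$ is invertible has classical truncation $\mathcal M_v$. This has the expected dimension $2\dim\mathcal M_v+\chi(v,v)$, so the open substack is classical. Both $h$ and $h'$ restrict to the identity on it. Restriction to it therefore defines a natural transformation
$$\varepsilon\colon\Theta_v\Phi_v\cong h'_*h^*\to\operatorname{id}.$$

**Proposition 4.2.** *For $\mathcal F\in\mathcal W_w(v)$ the morphism $\varepsilon_{\mathcal F}$ is an isomorphism. In particular, for every $B\in\mathcal M_v$,*
$$\mathbf R\Gamma\bigl(\mathcal M_v,\mathcal F\otimes\operatorname{Sym}^w(\mathbf R\mathcal Hom(\mathcal E,B)^\vee)\bigr)\cong\mathcal F|_B.$$

*Proof.* The cone of $\varepsilon_{\mathcal F}$ is perfect, so its support is closed. It is thus enough to show that its fibre vanishes at every polystable sheaf $B$.

A surjection between sheaves of class $v$ is invertible, so $\mathcal Y_B=\operatorname{Spec}\mathbb C$. By base change, the fibre of $\varepsilon_{\mathcal F}$ at $B$ is the restriction map
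$$\mathbf R\Gamma(\mathcal H_{0,B},\mathcal F)\to\mathbf R\Gamma(\mathcal Y_B,\mathcal F)=\mathcal F|_B.$$

Suppose that $B=B'\oplus B''$ and $[K]+[B']=v$. Then $[K]=[B'']$, so $\chi(K,B'')=\chi(K,K)$. Condition (2) thus implies that $\mathcal F$ is $B$-negative. We conclude by Proposition 3.5(1). ∎

*Proof of Theorem B.* Let $T=\Theta_v\Phi_v$, with counit $c\colon T\to\operatorname{id}$ and comultiplication $\delta\colon T\to T^2$. We must show that $c$ is invertible on $\mathcal W_w(v)$. This follows formally from Proposition 4.2, without comparing $c$ and $\varepsilon$.

Indeed, $T$ preserves $\mathcal W_w(v)$, and $\varepsilon$ is invertible there. Consider the endomorphisms
$$\alpha=c\circ\varepsilon^{-1},\qquad\beta=\varepsilon\circ T\varepsilon\circ\delta\circ\varepsilon^{-1}$$
of the identity functor of $\mathcal W_w(v)$. By naturality of $c$ and the counit identity,
$$\alpha\circ\beta=c\circ T\varepsilon\circ\delta\circ\varepsilon^{-1}=\varepsilon\circ c_T\circ\delta\circ\varepsilon^{-1}=\operatorname{id}.$$
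Endomorphisms of an identity functor commute. So $\alpha$ is invertible, and hence so is $c$. ∎

### 4.2 Noncommutative resolutions

*Proof of Theorem C.* Put $e=-\chi(v,v)=n-1\ge0$.

For the first part let $w>e$ and $\mathcal F\in\mathcal B_w(v)$. Let $E=K\oplus I$ with $[K]=tv$ and $0<t\le1$. Place $K$ in degree $1$ and $I$ in degree $0$, so that $\eta=et(1-t)$. By (4), every $K$-weight of $\mathcal F$ is at most
$$-wt+\frac{et(1-t)}2=-et^2-t\Bigl(w-\frac{e(1+t)}2\Bigr)<-et^2=\chi(K,K).$$
Hence $\mathcal B_w(v)\subset\mathcal W_w(v)$, and $\Phi_v$ is fully faithful on it by Theorem B.

Composing $\Theta_v$ with the left adjoint from Theorem 2.4 gives a left adjoint to $\Phi_v|_{\mathcal B_w(v)}$. The image is therefore left admissible. As $\mathrm D^b(\mathcal X)$ is saturated, the image is admissible [BK].

For the second part let $1\le w\le e$. The stable locus has positive dimension, so we can choose non-isomorphic stable sheaves $E$ and $E'$. Let $V$ be the character of weight $-w$. The objects $\mathcal O_{E,V}$ and $\mathcal O_{E',V}$ lie in $\mathcal B_w(v)$, as their fibres vanish at all decomposable sheaves. They have disjoint supports.

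By (3) their images are $E^{\boxtimes w}$ and $E'^{\boxtimes w}$. We have $\mathbf R\!\operatorname{Hom}(E,E')\cong\mathbb C^e[-1]$, so
$$\mathbf R\!\operatorname{Hom}_{\mathcal X}(E^{\boxtimes w},E'^{\boxtimes w})\cong\textstyle\bigwedge^w\mathbb C^e[-w]\ne0.$$
Thus $\Phi_v$ is not fully faithful on $\mathcal B_w(v)$. ∎

We can drop genericity if we give up the bound on $w$. Let $\mathcal V$ be a vector bundle of weight $j$ on $\mathcal M_v$. Let $\mathcal D(\mathcal V)$ be the category of complexes which, locally over $\mathrm M_v$, lie in the thick subcategory generated by $\mathcal V$. It is the category of perfect complexes over the sheaf of algebras $\pi_*\mathcal End(\mathcal V)$. The noncommutative resolutions of [SV1, SV2] have this form.

**Corollary 4.3.** *For every $v$ and $\mathcal V$, the category $\mathcal D(\mathcal V)$ embeds fully faithfully into $\operatorname{Sym}^w\mathrm D^b(X)$ for infinitely many $w$.*

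*Proof.* The pairs $(K,I)$ in $\mathcal A$ with $[K]+[I]=v$ form a bounded family. Hence the $K$-weights of $\mathcal V$ and the numbers $\chi(K,K)$ take finitely many values. The $K$-weights of an object of $\mathcal D(\mathcal V)$ are among those of $\mathcal V$.

Choose an integer $m$ at which the reduced Hilbert polynomial is positive, and let $\mathcal L$ be the determinant of the cohomology of $\mathcal E(m)$. Its $K$-weight is $\chi(K(m))\ge1$ for $K\neq0$. So for all large $k$ we have
$$\mathcal D(\mathcal V)\otimes\mathcal L^{-k}\subset\mathcal W_w(v),\qquad w=k\chi(v(m))-j,$$
and Theorem B applies. ∎

For generic $v$ the moduli space itself embeds, with an explicit bound.

**Corollary 4.4.** *Let $v$ be generic with $\chi(v,v)\le0$. Suppose that $w>-\chi(v,v)$ is of the form $\chi(v\cdot\gamma)$ for some $\gamma\in\mathrm K_0(X)$. Then $\operatorname{Perf}(\mathrm M_v)$ embeds fully faithfully into $\operatorname{Sym}^w\mathrm D^b(X)$.*

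*Proof.* Let $\mathcal L$ be the determinant of the cohomology of $\mathcal E\otimes\gamma$. Its weight at a graded sheaf is $w\sum_ii\,t_i$. Complexes pulled back from $\mathrm M_v$ have weight zero for every cocharacter. So $\pi^*(-)\otimes\mathcal L^{-1}$ takes values in $\mathcal B_w(v)$. This functor is fully faithful because $\pi_*\mathcal O\cong\mathcal O$. ∎

### 4.3 Semiorthogonality

**Proposition 4.5.** *Suppose that $\chi(v,v)\le0$, that $1\le d'<d$, and that $dv$ is generic. For $\mathcal F\in\mathcal W_w(dv)$ and any $\mathcal F'\in\mathrm D^b(\mathcal M_{d'v})_{-w}$ we have*
$$\mathbf R\!\operatorname{Hom}(\Phi_{dv}\mathcal F,\Phi_{d'v}\mathcal F')=0.$$

*Proof.* By adjunction it suffices to show that $\Theta_{d'v}\Phi_{dv}\mathcal F=0$. We check this at a polystable sheaf $B$ of class $d'v$, using Section 3 for the class $dv$.

Let $B=B'\oplus B''$ and $[K]+[B']=dv$. By genericity $[K]=sv$ for some $s>0$. Then $[B'']=s'v$, where $s'=s-(d-d')$ satisfies $0\le s'<s$. Therefore
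$$\chi(K,K)=s^2\chi(v,v)\le ss'\chi(v,v)=\chi(K,B'').$$
So $\mathcal F$ is $B$-negative. As $\|B\|<\|dv\|$, the fibre (7) vanishes by Proposition 3.5(2). ∎

*Proof of Theorem D.* For $1\le d\le D$ we have $w>-\chi(dv,dv)$. By Theorem C and its proof, $\mathcal B_w(dv)$ is contained in $\mathcal W_w(dv)$ and embeds as an admissible subcategory. These subcategories are semiorthogonal by Proposition 4.5. ∎

## 5 On curves and del Pezzo surfaces

We make the results explicit in the two cases of Lemma 2.1.

### 5.1 Vector bundles on a curve

Let $C$ be a curve of genus $g\ge2$, and let $C^{(a)}$ denote its $a$th symmetric product. A class $v=(r,d)$ with $r\geq1$ is generic and has $\chi(v,v)=-r^2(g-1)$.

By [PV, Theorem B], the category $\operatorname{Sym}^w\mathrm D^b(C)$ has a semiorthogonal decomposition with components
$$\mathrm D^b\bigl(C^{(a_1)}\times\dots\times C^{(a_w)}\bigr),\qquad\textstyle\sum_ii\,a_i=w.\tag{8}$$

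**Corollary 5.1.** *Let $r\ge1$ and $d$ be arbitrary, and let $w>r^2(g-1)$. Then $\mathcal B_w(r,d)$ is an admissible subcategory of a category with semiorthogonal components (8). Its topological K-theory is finitely generated and torsion-free.*

*Proof.* The first statement follows from Theorem C. Topological K-theory of categories is additive for semiorthogonal decompositions, and it agrees with the usual one for smooth projective varieties [Bl]. The varieties in (8) have torsion-free integral cohomology [Ma], and hence torsion-free K-theory. ∎

### 5.2 Sheaves on a del Pezzo surface

For a surface $X$, the McKay correspondence [BKR, Ha] identifies $\operatorname{Sym}^w\mathrm D^b(X)$ with the derived category of the Hilbert scheme $X^{[w]}$.

**Corollary 5.2.** *Let $X$ be a del Pezzo surface. Let $v$ be a generic class of sheaves of positive dimension with $\chi(v,v)\le0$, and let $w>-\chi(v,v)$. Then $\mathcal B_w(v)$ is an admissible subcategory of $\mathrm D^b(X^{[w]})$. Its Grothendieck group is free of finite rank, and its Hochschild homology is concentrated in degree zero.*

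*Proof.* The first statement follows from Theorem C. As $X$ has a full exceptional collection, so does $X^{[w]}$ by [KS]. Both invariants of $\mathcal B_w(v)$ are direct summands of those of $X^{[w]}$. ∎

Table 1 lists some families of classes with strictly semistable sheaves. The third column is also the least $w$ for which $\Phi_v$ embeds $\mathcal B_w(v)$. The last column is the least $w$ allowed by Corollary 4.4.

| $X$ | class | $\dim\mathrm M_v$ | $w$ for $\operatorname{Perf}(\mathrm M_v)$ |
|---|---|---|---|
| curve of genus $g\ge2$ | $(r,d)$, $\gcd(r,d)>1$ | $r^2(g-1)+1$ | $r^2(g-1)+\gcd(r,d)$ |
| $\mathbb P^2$ | $(r,\mathrm c_1,\mathrm c_2)=(2,0,2k)$, $k\ge1$ | $8k-3$ | $8k-2$ |
| $\mathbb P^2$ | $(r,\mathrm c_1,\mathrm c_2)=(d,0,d)$, $d\ge2$ | $d^2+1$ | $d^2+d$ |
| $\mathbb P^2$ | one-dimensional, degree $d\ge2$, $\chi=0$ | $d^2+1$ | $d^2+d$ |

*Table 1: Symmetric powers receiving some moduli spaces with strictly semistable sheaves.*

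**Example 5.3.** Let $v$ be the class of $\mathcal O_\ell(-1)$ for a line $\ell\subset\mathbb P^2$. Then $\chi(v,v)=-1$ and $\mathrm M_v$ is the dual plane. The multiples of $v$ form the last row of Table 1. For $w=17$, Theorem D gives
$$\mathrm D^b\bigl((\mathbb P^2)^{[17]}\bigr)=\bigl\langle\mathrm D^b(\mathbb P^{2\vee}),\mathcal B_{17}(2v),\mathcal B_{17}(3v),\mathcal B_{17}(4v),\mathcal R\bigr\rangle.$$
The three middle components are twisted noncommutative resolutions of the moduli spaces of sheaves with $\chi=0$ on plane conics, cubics and quartics. These spaces have dimensions $5$, $10$ and $17$.

Corollary 5.2 leads to a further question: does $\mathcal B_w(v)$ have a full exceptional collection? This property does not pass to admissible subcategories in general, so our results do not decide it.
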